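\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title{The Krull--Gabriel dimension of a discrete length category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fp}{\operatorname{Fp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\KGdim}{\operatorname{KGdim}}
\newcommand{\Lex}{\operatorname{Lex}}
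\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pw}[1]{k\llbracket #1\rrbracket}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\Se{\mathcal S}
\def\frakB{\mathfrak B}
\def\e{\varepsilon}
\def\p{\phi}

\begin{document}

\begin{abstract}
For discrete length categories with finitely many simple objects over an
algebraically closed field, the Krull--Gabriel dimension is shown to be finite
and equal to the degree of growth of the number of indecomposable objects. The
length categories of dimension at most one are characterised, and those of
finite type in the sense of Krause and Vossieck are classified.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A length category is \emph{discrete} if it has only finitely many isoclasses of
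indecomposable objects of each length. For the modules over a finite dimensional
algebra over an algebraically closed field this means finite representation
type, by the second Brauer--Thrall theorem. Once Loewy lengths are unbounded, the
condition is much weaker. Krause and Vossieck \cite{KV2018} carried the classical
characterisations of finite type over to such categories. They verified them for
uniserial categories, and they found a discrete category for which they fail. So
there is a range between finite type and the first continuous families which has
no counterpart for finite dimensional algebras.

This paper determines the structure of that range, for categories with finitely
many simple objects over an algebraically closed field. The main result
(Theorem~\ref{th:main}) says that three numbers attached to a discrete category
are finite and equal:
\begin{itemize}
\item[--] the Krull--Gabriel dimension of its category of finitely presented
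functors,
\item[--] the exponent $w$ for which the number of indecomposables of length at
most $d$ grows like $d^w$,
\item[--] the maximal length of the $h$-th socle layer of an indecomposable
object, for any large $h$.
\end{itemize}
They are computed by a longest path in a finite quiver, and every non-negative
integer occurs. The case $w=0$ corresponds to Auslander's functorial criterion
for finite representation type \cite{Au1974}.

There are three parts. The first shows that all indecomposables of a discrete
category are presented by finitely many matrices with at most $w$ variable
entries (Propositions~\ref{pr:strands} and \ref{pr:families}). The second
contains the dimension theorem. In the third we no longer assume discreteness. We
prove that the dimension is at most one precisely when the number of
indecomposables of each length is bounded (Theorem~\ref{th:one}), and that the
finiteness conditions of \cite{KV2018} hold only for products of tubes and
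representation-finite module categories (Theorem~\ref{th:finite}).

\section{Discrete length categories}

Throughout, $k$ is an algebraically closed field and $\C\neq0$ is a $k$-linear
length category with finitely many isoclasses of simple objects, in which all
spaces $\Hom_\C(X,Y)$ and $\Ext^1_\C(X,Y)$ are finite dimensional. We view $\C$
as the category of finite length objects in $\A=\Lex(\C^\op,\Ab)$, and write
$\C_h$ for the full subcategory of objects of Loewy length at most $h$.

\subsection*{Complete algebras}

We have $\C^\op\simeq\mod_0A$, the category of finite length left modules over a
basic algebra $A$ which is \emph{admissible}: for its radical $R$, the quotient
$A/R^2$ is finite dimensional and $A=\varprojlim A/R^h$; see \cite{Ga1962} and
\cite[\S6]{KV2018}. Fix a decomposition $1=\sum_i e_i$ into primitive orthogonal
idempotents. The indices $i$ are called \emph{vertices}.

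The objects of $\A$ are the right $A$-modules that are unions of finite length
submodules. A finitely presented left module $L$ is complete, and
\[L\longmapsto L^\vee=\colim_h\Hom_k(L/R^hL,k)\]
is a fully faithful contravariant functor to $\A$. The $h$-th term
$\soc^h(L^\vee)$ of the socle series is the dual of $L/R^hL$.

Let $\pw{Z_n}$ denote the complete path algebra of the oriented cycle with $n$
vertices. Its category of finite length modules is called a \emph{tube}.

\subsection*{Krull--Gabriel dimension}

Let $\F=\Fp(\C,\Ab)$ be the abelian category of finitely presented functors.
Put $\K_{-1}=0$, and let $\K_j\subseteq\F$ consist of the objects having finite
length in $\F/\K_{j-1}$. The \emph{Krull--Gabriel dimension} $\KGdim\C$ is the
least $j$ with $\K_j=\F$, and $\infty$ if there is no such integer.

A presentation of $F\in\F$ by representable functors extends $F$ to $\A$. For
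each $M\in\A$ the assignment $F\mapsto F(M)$ is exact, and
\begin{equation}\label{eq:soc}
F(M)=F(\soc^hM)\quad\text{for all }M\in\A
\end{equation}
when $h$ is large in terms of $F$.

\subsection*{The algebra of a discrete category}

By the second Brauer--Thrall theorem \cite{Ba1985,Bo1985}, the category $\C$ is
discrete if and only if every $A/R^h$ is representation-finite. We need the
following theorem of Krause and Vossieck \cite[Theorem~6.3]{KV2018}: \emph{if a
basic admissible algebra is infinite dimensional and its quotients by non-zero
closed ideals are representation-finite, then it is isomorphic to some
$\pw{Z_n}$.}

\begin{prop}\label{pr:algebra}
Let $\C$ be discrete. Let $N$ be the sum of the finite dimensional spaces
$e_jAe_i$, and $H$ the sum of the infinite dimensional ones. Then $N$ is an
ideal, $H$ is closed under multiplication, and
\[H\cong A/N\cong\pw{Z_{n_1}}\times\dots\times\pw{Z_{n_m}}\qquad(m\ge0).\]
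\end{prop}

\begin{proof}
By results of Jans \cite{Ja1957} and Kupisch \cite{Ku1965}, applied to all
$A/R^h$, each $e_iAe_i$ is a quotient of $\pw T$, and each $e_jAe_i$ is cyclic
over $e_iAe_i$ or over $e_jAe_j$; see step~1 in the proof of
\cite[Theorem~6.3]{KV2018}. Write $i\sim j$ if $e_jAe_i$ is infinite dimensional.
In that case every non-zero subbimodule of $e_jAe_i$ has finite codimension.

Step 1: \emph{If $i\sim j$, then $e_iAe_i$ and $e_jAe_j$ are isomorphic to
$\pw T$, the ideals $e_iAe_jAe_i$ and $e_jAe_iAe_j$ are non-zero, and $j\sim i$.}
Assume $i\neq j$ and put $B=e_jAe_i$, $C=e_iAe_j$ and $e=e_i+e_j$. Passing to
$A^\op$ if necessary, we may assume that $B$ is free of rank one over
$O=e_iAe_i\cong\pw T$.

Suppose $CB=0$. For a finite dimensional $O/(T^6)$-module $X$ and a submodule
$X'$, the space $X\oplus(B\otimes_OX/X')$ is an $eAe$-module on which $C$ acts as
zero. It determines the pair $(X,X')$, because $X'=\{x\mid Bx=0\}$. It is
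annihilated by $eR^he$ as soon as $e_iR^he_i\subseteq(T^6)$ and
$e_jR^he_i\subseteq BT^6$. There are infinitely many non-isomorphic pairs
$(X,X')$ of a fixed dimension \cite{Bi1935,RS2008}. Hence $e(A/R^h)e$ is
representation-infinite, and then so is $A/R^h$. This contradiction shows that
$CB\neq0$.

Now the spaces $C(BT^sC)B$ decrease strictly with $s$. So do the spaces $BT^sC$
and $T^sC$, and the claim follows.

Step 2: \emph{If $i\sim j$, then $B=e_jAe_i$ is torsionfree on both sides.} The
elements annihilated on the right by $T^s$ form a subbimodule. If it is non-zero,
then it has finite codimension, so a power of $T$ annihilates $B$. This is
impossible since $CB\neq0$. The other side is analogous.

Step 3: If $e_jAe_i\subseteq N$ and $i\sim j'$, then $e_{j'}Ae_jAe_i$ is a
torsion submodule of $e_{j'}Ae_i$ and hence zero. With the dual statement this
shows that $N$ is an ideal. Next let $i\sim j\sim j'$ and $0\neq x\in e_jAe_i$.
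Then $e_jAe_{j'}Ae_jx$ is infinite dimensional by steps~1 and 2, so
$e_{j'}Ae_jx\not\subseteq N$. Thus $\sim$ is transitive and $H$ is closed under
multiplication. Moreover, a non-zero ideal in a block of $A/N$ meets every
component $e_jAe_i$ of this block, and therefore has finite codimension. The
theorem quoted above applies to each block.
\end{proof}

The blocks $H_1,\dots,H_m$ of $H$ correspond to the tubes that are contained in
$\C$ as subcategories closed under subobjects and quotients. We call $m$ the
\emph{number of tubes}, and a vertex $i$ \emph{infinite} if $e_i\in H$.

\section{Presentations}

In this section and the next, $\C$ is discrete. Fix $l\ge1$ with $R^l\cap N=0$,
so that $R^l=\rad^lH$. A path in $H$ is \emph{long} if its length is at least
$l$, and \emph{short} otherwise. Two matrices are \emph{congruent} if they agree
modulo $R^l$. For a module or a morphism $x$ we write $x_H=A/N\otimes_Ax$ and
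$\bar x=A/R^l\otimes_Ax$.

\subsection*{Monomial presentations}

A \emph{presentation} is a morphism $f\colon P_1\to P_0$ of finitely generated
projective $A$-modules. Presentations form a Krull--Schmidt category. Each one is
the direct sum of a minimal presentation of its cokernel, an isomorphism, and a
map $P\to0$. So an indecomposable presentation with non-zero cokernel has an
indecomposable cokernel, and $f$ is determined up to isomorphism by $P_1$, $P_0$
and $\Coker f$. Discreteness therefore gives:
\begin{equation}\label{eq:discrete}
\parbox{0.82\textwidth}{For fixed $P_1$ and $P_0$ there are only finitely many
isoclasses of presentations whose cokernel has a given finite length.}
\end{equation}

Fix decompositions of $P_1$ and $P_0$ into modules $Ae_i$. We call $f$
\emph{monomial} if each row and each column of $f_H$ has at most one non-zero
entry, and these entries are paths. In any matrix over $H$, an entry of least
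order is a unit times a path, and it divides all entries in its row and column.
Also, automorphisms of $(P_i)_H$ lift to $P_i$. Thus every presentation is
isomorphic to a monomial one, and the list of paths is an invariant.

The long entries of $f_H$ are the \emph{strands} of $f$. We write
\[f=g+p_1+\dots+p_b,\]
where $p_1,\dots,p_b$ are the strands, of lengths $t_1\le\dots\le t_b$. Then
$g_H$ has only short entries and $\bar g=\bar f$. We call $f$ \emph{separated} if
$t_{c+1}\ge t_c+l$ for $0\le c<b$, where $t_0=l$.

The module $\Coker f$ has finite length if and only if $\Coker f_H$ does. In that
case
\begin{equation}\label{eq:length}
0\le\ell(\Coker f)-(\text{sum of the lengths of the entries of }f_H)\le\dim NP_0.
\end{equation}

\begin{lem}\label{le:lift}
Let $f$ and $f'$ be presentations. A pair $\p=(\p_1,\p_0)$ of maps
$\p_i\colon P_i\to P'_i$ is congruent to a morphism $f\to f'$ if and only if
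$\p_0f$ is congruent to $f'\p_1$ and $\p_H$ is congruent to a morphism
$f_H\to f'_H$.
\end{lem}
\begin{proof}
The conditions are necessary. If they hold, change $\p$ by matrices over $R^l$ so
that $\p_H$ becomes a morphism. Then $\p_0f-f'\p_1$ has entries in $N\cap R^l=0$.
\end{proof}

\begin{lem}\label{le:paths}
Let $p\colon Q_1\to Q_0$ and $p'\colon Q'_1\to Q'_0$ be maps of indecomposable
projective $H$-modules, given by paths of lengths $t\ge t'$. Then a morphism
$\p\colon p\to p'$ is given by an arbitrary component $\p_0$, and a morphism
$\p\colon p'\to p$ by an arbitrary component $\p_1$. If this component is a path
of length $s$, then the other one is a path of length $s+t-t'$.
\end{lem}
\begin{proof}
A path in a cycle factors uniquely through each path of at most the same length
with the same source, and likewise for the target.
\end{proof}

The remaining indecomposable summands of $f_H$ have the form $Q\to0$ or $0\to Q$.
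For a path $p$ we have
\begin{equation}\label{eq:zero}
\begin{aligned}
\Hom(p,Q\to0)&=\Hom(Q_1,Q),&\Hom(Q\to0,p)&=0,\\
\Hom(0\to Q,p)&=\Hom(Q,Q_0),&\Hom(p,0\to Q)&=0.
\end{aligned}
\end{equation}

\subsection*{Stretching}

Let $f$ be monomial. Denote by $B(f)\subseteq\End\bar P_1\times\End\bar P_0$ the
algebra of pairs $\bar\p$ such that $\p_H$ is congruent to an endomorphism of
$f_H$. Put $Y_0=\Hom_A(P_1,NP_0)$ and consider the affine space
$Y(f)=\bar f+Y_0$. Its points correspond to the presentations $f'\colon P_1\to
P_0$ with $f'_H=f_H$. For $y\in Y(f)$ we have the linear map
\[d_y\colon B(f)\longrightarrow Y_0,\qquad\p\longmapsto\p_0y-y\p_1,\]
whose kernel is a subalgebra. By Lemma~\ref{le:lift}, two points give isomorphic
presentations if and only if they are conjugate under the unit group of $B(f)$.
Also, $y$ gives an indecomposable presentation if and only if $\Ker d_y$ is
local.

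\begin{lem}\label{le:stretch}
Replace the strands of $f$ by long paths with the same endpoints. Suppose that
for any two entries of $f_H$ the difference of their lengths is either unchanged,
or has the same sign and absolute value at least $l$ before and after the change.
Then $B(f)$ and $Y(f)$ do not change. So the replacement preserves
indecomposability, and isomorphisms between presentations with the same $f_H$.
\end{lem}
\begin{proof}
Combine Lemma~\ref{le:paths} and \eqref{eq:zero}.
\end{proof}

\subsection*{Separation}

Pulling apart two strands of nearly equal length does change $B(f)$. The new
algebra is a degeneration of the old one, and this allows us to keep an
indecomposable. The change of lattice in the proof follows an idea of Langton
\cite{La1975} and Ribet \cite{Ri1976}.

\begin{prop}\label{pr:separate}
Let $f$ be an indecomposable monomial presentation. Then there is an
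indecomposable separated presentation $f'$ such that $f'_H$ is obtained from
$f_H$ by replacing the strands by paths with the same endpoints.
\end{prop}

\begin{proof}
Prolong the strands $p_1,\dots,p_b$, keeping their order, to get a separated
presentation $\tilde f$. Put $B=B(f)$, $B'=B(\tilde f)$ and $Y=Y(f)=Y(\tilde f)$.
We must find $y'\in Y$ such that the kernel of $d_{y'}$ on $B'$ is local. Let
$O=\pw\varpi$, with fraction field $K$.

Step 1: \emph{A degeneration from $B$ to $B'$.} Let $\tau$ be the automorphism of
$\bar P_0\otimes K$ which is multiplication by $\varpi^c$ on the target of $p_c$
and the identity on all other summands. We let it act trivially on
$\bar P_1\otimes K$ and put
\[\frakB=\tau(B\otimes K)\tau^{-1}\cap
\bigl((\End\bar P_1\times\End\bar P_0)\otimes O\bigr).\]
The algebra $B$ has a basis consisting of pairs with a single non-zero entry and
of the pairs of paths in Lemma~\ref{le:paths}. Give the short entries of $f_H$
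the index $0$. For a pair of paths going from an entry with index $c$ to one with
index $c'$, conjugation by $\tau$ multiplies $\p_0$ by $\varpi^{c'-c}$. After
rescaling and setting $\varpi=0$, only $\p_0$ survives when $c>c'$, and only
$\p_1$ when $c<c'$. In this way we obtain a basis of $B'$. Hence
$\frakB/\varpi\frakB=B'$.

Put $Y_O=\bar f+Y_0\otimes O$ and $Y_K=\bar f+Y_0\otimes K$. The space $Y_K$ is
stable under $\tau$, since $g_H$ has no entries in the targets of the strands. So
it is stable under the units of $\frakB\otimes K$. Call $y\in Y_O$ \emph{good} if
every element in the kernel of $d_y$ on $\frakB\otimes K$ is the sum of a scalar
and a nilpotent element. The point $\tau\bar f$ is good because $f$ is
indecomposable. Reduction modulo $\varpi$ will be indicated by a prime. Choose a
good $y$ such that $\Ker d_{y'}\subseteq B'$ has minimal dimension, and suppose
that this algebra contains an idempotent $\e'\neq0,1$.

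Step 2: \emph{Lifting $\e'$ as far as possible.} For each idempotent
$\e\in\frakB$ lifting $\e'$, the element $d_y(\e)$ is divisible by $\varpi$. Its
order is bounded independently of $\e$. Otherwise the elementary divisor theorem,
applied to $d_y\colon\frakB\to Y_0\otimes O$, would give an element of $\Ker d_y$
lifting $\e'$, and then $\e'$ would have a single eigenvalue. Choose $\e$ so that
the order $a$ is maximal. The off-diagonal blocks of $y$ are
\[\e_0y(1-\e_1)=\varpi^a\eta\quad\text{and}\quad(1-\e_0)y\e_1=\varpi^a\zeta
\qquad\text{with}\quad\eta,\zeta\in Y_0\otimes O.\]
If $\eta'$ and $\zeta'$ both lie in the image of $d_{y'}$, choose $\psi\in\frakB$
with $d_{y'}(\psi')=\eta'+\zeta'$. Conjugation by $u=1-\varpi^a\psi$ makes $y$
block diagonal modulo $\varpi^{a+1}$. Then $u^{-1}\e u$ contradicts the
maximality of $a$. After exchanging $\e$ and $1-\e$ if necessary, we may
therefore assume that $\eta'$ is not in the image of $d_{y'}$.

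Step 3: \emph{Changing the lattice.} Conjugating $y$ by $\varpi^{-a}\e+(1-\e)$
gives a good point $z\in Y_O$ with $z'=y'+\eta'$. Grade $B'$ and $Y_0$ by the
eigenvalues $-1,0,1$ of the commutator with $\e'$. Then $d_{z'}$ is the sum of
$d_{y'}$, which has degree $0$, and a map of degree $1$. So the lowest terms of
the elements of $\Ker d_{z'}$ span a graded subspace of $\Ker d_{y'}$, of the
same dimension as $\Ker d_{z'}$. This subspace does not contain $\e'$, since
\[d_{z'}(\e'+\psi')=\eta'+d_{y'}(\psi')\neq0\]
for all $\psi'$ of degree $1$. This contradicts the choice of $y$. Thus
$\Ker d_{y'}$ is local.
\end{proof}

\section{Pieces and the bridge quiver}

We now cut a separated presentation along its strands. Only the order of their
lengths has to be remembered.

\subsection*{Marked presentations}

For a presentation $g$ let $V_1(g)=\Ker g_H$, and let $V_0(g)$ be the quotient of
$\Coker g_H$ by its largest submodule of finite length. Both are projective
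$H$-modules. A \emph{marked presentation} $U$ consists of a presentation $g$,
such that $g_H$ is a direct sum of short paths and zero maps, and two chains of
direct summands
\[\dots\subseteq V_0^c\subseteq V_0^{c+1}\subseteq\dots\subseteq V_0(g),\qquad
V_1(g)\supseteq\dots\supseteq V_1^c\supseteq V_1^{c+1}\supseteq\dots\]
indexed by the integers, with $V_0^c=0$ and $V_1^c=V_1(g)$ for $c\ll0$. Morphisms
have to respect both chains. Idempotents split, and an endomorphism ring is
complete with respect to an ideal of finite codimension. So we get a
Krull--Schmidt category, in which the endomorphism rings of indecomposables have
residue field $k$.

The non-zero modules among
\[Q_0^c(U)=V_0^c/V_0^{c-1}\qquad\text{and}\qquad Q_1^c(U)=V_1^c/V_1^{c+1}\]
are the \emph{ends} of $U$, and $c$ is their \emph{label}. We call $U$
\emph{thin} if its ends are indecomposable, and \emph{proper} if $V_0^c=V_0(g)$
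for $c\gg0$. A \emph{piece} is an indecomposable thin marked presentation. An end
$Q_i^c(U)$ belonging to the block $H_a$ has \emph{type} $(a,i)$, and we put
$(a,i)^*=(a,1-i)$. Changing the labels does not affect the endomorphisms of $U$,
as long as the order among the ends of each type is kept. For an infinite vertex
$i$, the presentations $0\to Ae_i$ and $Ae_i\to0$ give proper pieces with a single
end. We call these \emph{trivial}.

\subsection*{Cutting and gluing}

Let $f=g+p_1+\dots+p_b$ be separated. We mark $g$ as follows. Let $V_0^c$ be the
sum of the targets of the strands of length at most $c$. Let $V_1^c$ be the sum
of all summands of $V_1(g)$ except the sources of the strands of length less than
$c$. The result $U(f)$ is thin, with two ends for each strand. It is proper if
and only if $\Coker f$ has finite length.

Conversely, let $U$ be thin, and suppose that its ends come in pairs with the
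same label and with types $x$ and $x^*$. Choose a monomial form adapted to the
two chains, and join the ends in each pair by a sufficiently long path. This
gives a separated presentation $f$ with $U(f)\cong U$, up to an order preserving
change of labels. We say that $f$ is \emph{glued} from $U$.

\begin{lem}\label{le:cut}
Let $f$ and $f'$ be separated, with the same paths as strands. A pair $\p$ is
congruent to a morphism $f\to f'$ if and only if it is congruent to a morphism
$\psi\colon U(f)\to U(f')$ such that $Q_0^t(\psi)p=pQ_1^t(\psi)$ for every strand
$p$, where $t$ is the length of $p$.
\end{lem}
\begin{proof}
We have $\bar f=\bar g$ and $\bar f'=\bar g'$. By Lemma~\ref{le:lift} and its
proof it suffices to compare the conditions on $\p_H$, one block at a time. By
Lemma~\ref{le:paths}, a morphism from a strand to any shorter entry has, up to
congruence, an arbitrary component $\p_0$ and $\p_1=0$. In the opposite direction
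$\p_1$ is arbitrary and $\p_0=0$. By \eqref{eq:zero}, these are exactly the
conditions on a morphism of marked presentations. The same formulas give agreement
for the blocks between a strand and a summand $Q\to0$ or $0\to Q$ of $f_H$. The
block from a strand to itself gives the stated equation, and the remaining blocks
do not involve strands.
\end{proof}

In particular, $f\cong f'$ implies $U(f)\cong U(f')$. The \emph{graph} of $f$ has
as vertices the pieces in a decomposition of $U(f)$. Each strand is an edge
joining the pieces that carry its two ends.

\begin{lem}\label{le:graph}
A separated presentation is indecomposable if and only if its graph is connected.
\end{lem}
\begin{proof}
A decomposition $f\cong f'\oplus f''$ gives $U(f)\cong U(f')\oplus U(f'')$, and
no edge joins the two summands. Conversely, the projection of $U(f)$ onto the sum
of the pieces in one connected component satisfies the equations of
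Lemma~\ref{le:cut}. So it is congruent to an endomorphism of $f$. If there is a
second component, then this endomorphism is neither invertible nor in the radical.
\end{proof}

\begin{lem}\label{le:two}
A proper piece has at most two ends.
\end{lem}
\begin{proof}
Let $U$ be a proper piece with $r$ ends. We may assume that their labels are
distinct and far apart. Each end $Q$ of $U$ gives an end $Q\otimes k^3$ of
$U\otimes k^3$. Choose a family $\Phi$ of $r$ complete flags in $k^3$, one for
each end, and use it to refine the two chains. This gives a thin marked
presentation $U_\Phi$ with $3r$ ends. Add a sum $W$ of trivial pieces, providing
a partner for each end, and glue $f_\Phi$ from $U_\Phi\oplus W$. We can choose
$W$ and the strands independently of $\Phi$. By \eqref{eq:length} and
\eqref{eq:discrete}, the $f_\Phi$ fall into finitely many isoclasses.

Suppose $f_\Phi\cong f_\Psi$. Then $U_\Phi\oplus W\cong U_\Psi\oplus W$, and
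hence $U_\Phi\cong U_\Psi$. Such an isomorphism is an automorphism of
$U\otimes k^3$, so it has a residue class $\alpha\in\GL_3(k)$. For each end $Q$,
the composite $\End U\to\End Q\to k$ is the residue map. Thus the automorphism
acts on the top of every $Q\otimes k^3$ by the same matrix $\alpha$, and
$\alpha\Phi=\Psi$. It follows that $\mathrm{PGL}_3(k)$ has finitely many orbits
on $r$-tuples of complete flags. Comparing dimensions gives $3r\le8$.
\end{proof}

\subsection*{The bridge quiver}

The \emph{bridge quiver} $\Gamma$ has as vertices the $2m$ types of ends. There
is an arrow $x\to y$ if some proper piece has two ends, of types $x^*$ and $y$.
We may give these ends any two distinct labels. Indeed, ends of different types
can be relabelled independently, and for ends of the same type it does not matter
which of them gets which label.

\begin{lem}\label{le:acyclic}
The bridge quiver has no oriented cycles.
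\end{lem}
\begin{proof}
Let $x_1\to\dots\to x_r\to x_1$ be a cycle, and read indices modulo $r$. Choose a
proper piece $U_c$ with an end of type $x_c^*$ labelled $c$ and an end of type
$x_{c+1}$ labelled $c+1$. For $r=1$ this is possible because the two types
differ. Glue $f=g+p_1+\dots+p_r$ from $U=\bigoplus_cU_c$. For $\lambda\in
k^\times$ let $\sigma_\lambda$ be the automorphism of $P_1$ that multiplies the
source of $p_1$ by $\lambda$, and put
\[f_\lambda=g\sigma_\lambda+p_1+\dots+p_r.\]
Then $\sigma_\lambda$ identifies $U(f_\lambda)$ with $U$.

By Lemma~\ref{le:cut}, an isomorphism $f_\lambda\cong f_\mu$ yields an
automorphism of $U$. It acts on the tops of both ends of $U_c$ by one non-zero
scalar, namely the residue class of its component $U_c\to U_c$. The equations for
$p_2,\dots,p_r$ say that all these scalars agree. The equation for $p_1$ then
gives $\lambda=\mu$. So the $f_\lambda$ are pairwise non-isomorphic, contrary to
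\eqref{eq:discrete}.
\end{proof}

Let $w$ be the largest number of vertices on a path in $\Gamma$, with $w=0$ when
$m=0$. Thus $w\le2m$. An indecomposable separated presentation with strands
$p_1,\dots,p_b$, where $b\ge1$, is \emph{monotone} if for each $c<b$ one of its
pieces has exactly two ends, belonging to $p_c$ and $p_{c+1}$.

\begin{prop}\label{pr:strands}
An indecomposable monomial presentation with a cokernel of finite length has at
most $w$ strands. If $w>0$, there is a monotone one with exactly $w$ strands.
\end{prop}
\begin{proof}
By Proposition~\ref{pr:separate} we may assume that the presentation is
separated. Its graph is connected, and every vertex has valency at most two, by
Lemmas~\ref{le:graph} and \ref{le:two}. Walk along the graph, and record for each
edge the type of the end by which we enter it. This is a walk in $\Gamma$. By
Lemma~\ref{le:acyclic} the graph is a line with at most $w$ edges.

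Now let $x_1\to\dots\to x_w$ be a path in $\Gamma$. Choose $U_1,\dots,U_{w-1}$ as
in the proof of Lemma~\ref{le:acyclic}. Add trivial pieces for the two ends that
are still missing, and glue. The result is indecomposable by
Lemma~\ref{le:graph}, and it is monotone by construction.
\end{proof}

\begin{prop}\label{pr:families}
There are finitely many presentations $g$, each with $b\le w$ distinguished
positions in its matrix, such that every indecomposable module in $\mod_0A$ is
the cokernel of a monomial presentation $g+p_1+\dots+p_b$ whose strands $p_c$ lie
in these positions.
\end{prop}
\begin{proof}
Let $f$ be a monomial minimal presentation of an indecomposable module in
$\mod_0A$. It has $b\le w$ strands. Let $n$ be a common multiple of
$n_1,\dots,n_m$. Whenever $t_{c+1}\ge t_c+l+n$ for some $c\ge0$, shorten
$p_{c+1},\dots,p_b$ by $n$. By Lemma~\ref{le:stretch} we arrive at an
indecomposable presentation $f^\flat$ with $B(f^\flat)=B(f)$, all of whose paths
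have length at most $t=l+w(l+n)$.

On $R^lP_1$ the map $f^\flat$ agrees with $f^\flat_H$. Hence $R^{t+l}$
annihilates $\Coker f^\flat$, and there are only finitely many $f^\flat$ up to
isomorphism. So there are finitely many possibilities for $P_1$, $P_0$ and
$f^\flat_H$, and in each space $Y(f^\flat)$ only finitely many orbits occur.
Choose representatives of these orbits and remove their strands. By
Lemma~\ref{le:stretch} the resulting list has the required property.
\end{proof}

\begin{rem}
Reducing modules over a pullback to a matrix problem is a classical method; see
\cite{NR1969,BD2004}. The name of $\Gamma$ is borrowed from Schr\"oer's bridge
quiver of a domestic string algebra \cite{Sc2000}, whose vertices are bands. Here
no biseriality is assumed. The fact that separated presentations look like
strings is forced by discreteness, through Lemma~\ref{le:two}.
\end{rem}

\section{The dimension theorem}

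\subsection*{Pure-injective objects}

Each $M\in\A$ gives an exact functor $\bar M\colon F\mapsto F(M)$ on $\F$. The
assignment $M\mapsto\bar M$ is fully faithful, and $M$ is pure-injective if and
only if $\bar M$ is injective in $\Lex(\F,\Ab)$; see \cite[\S3]{CB1994} and
\cite[\S4]{KV2018}. If $\soc M$ has finite length, then the values of $\bar M$
are finite dimensional. So $\bar M$ is the $k$-dual of an exact functor, and $M$
is pure-injective. This applies to all objects $L^\vee$.

The next fact is standard \cite{He1997a,Kr1997}.

\begin{lem}\label{le:isolate}
Let $\Se\subseteq\F$ be a Serre subcategory and let $F$ be simple in $\F/\Se$. Up
to isomorphism, at most one indecomposable pure-injective object $M$ is
annihilated by $\Se$ and satisfies $F(M)\neq0$.
\end{lem}
\begin{proof}
For such $M$, the functor $\bar M$ is an indecomposable injective object of
$\Lex(\F/\Se,\Ab)$. It receives a non-zero map from the simple object represented
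by $F$, so it is the injective envelope of that object.
\end{proof}

\subsection*{A filtration of the functor category}

Let $\C$ be discrete. For each $g$ in Proposition~\ref{pr:families} consider all
tuples $(p_1,\dots,p_b)$, where $p_c$ is zero or a long path fitting into the
$c$-th position. With the $R$-adic topology, the disjoint union of these sets is
a countable compact space $\Omega$. The \emph{rank} of $x\in\Omega$ is the number
of its zero coordinates. Put
\[M_x=\Coker(g+p_1+\dots+p_b)^\vee,\]
and let $\Se_j$ be the Serre subcategory of all $F\in\F$ that vanish on $M_x$
whenever $x$ has rank greater than $j$.

\begin{lem}\label{le:filtration}
We have $\Se_{-1}=0$ and $\Se_w=\F$, and $\Se_j/\Se_{j-1}$ is a length category
for $0\le j\le w$.
\end{lem}
\begin{proof}
Every indecomposable object of $\C$ is some $M_x$, and all ranks are at most $w$.
This gives the first two statements. The function $x\mapsto\dim F(M_x)$ is
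locally constant by \eqref{eq:soc}, so its support is compact. The points of rank
at least $j$ form a closed set, in which those of rank $j$ are isolated. Hence
the support of $F\in\Se_j$ contains only finitely many points of rank $j$. The
sum of $\dim F(M_x)$ over all $x$ of rank $j$ is thus a non-negative integer. It
is additive on exact sequences in $\Se_j$ and vanishes precisely on $\Se_{j-1}$.
\end{proof}

\subsection*{Dimension and growth}

Let $\nu(d)$ be the number of isoclasses of indecomposable objects in $\C$ of
length at most $d$.

\begin{thm}\label{th:main}
Let $\C$ be discrete, with $m$ tubes. Let $w$ be the largest number of vertices
on a path in its bridge quiver, so that $w\le2m$. Then the following hold:
\begin{enumerate}
\item $\KGdim\C=w$.
\item There are constants $0<c\le C$ with $c\,d^w\le\nu(d)\le C\,d^w$ for all
$d\ge1$.
\item For every sufficiently large $h$, the maximal length of
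$\soc^{h+1}M/\soc^hM$, taken over the indecomposable $M\in\C$, equals $w$.
\end{enumerate}
\end{thm}

\begin{proof}
A \emph{variant} of a separated presentation is a separated presentation obtained
by replacing the strands by paths with the same endpoints, keeping their order.
By Lemma~\ref{le:stretch}, the variants of a monotone presentation are monotone.
Different variants have non-isomorphic cokernels, as one sees by factoring out
$N$.

Step 1: \emph{Growth.} The upper bound in (2) follows from
Proposition~\ref{pr:families} and \eqref{eq:length}. The lower bound is trivial
for $w=0$. Otherwise it follows by counting the variants of the monotone
presentation in Proposition~\ref{pr:strands}, again using \eqref{eq:length}.

Step 2: \emph{Socle layers.} Let $h\ge2l$ and let $L=\Coker f$ be an
indecomposable module in $\mod_0A$, with $f$ monomial and minimal. The module
$R^hP_0/R^{h+1}P_0$ has one simple summand for each entry of $f_H$. Since $f$
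agrees with $f_H$ on $R^lP_1$, the summands belonging to short entries vanish in
$R^hL/R^{h+1}L$. So this module has length at most $w$. Equality holds when $f$
has $w$ strands, all of length greater than $h$, because $L$ maps onto
$\Coker f_H$. Dualising gives (3).

Step 3: \emph{We have $\KGdim\C\le w$.} Indeed, Lemma~\ref{le:filtration} gives
$\Se_j\subseteq\K_j$ by induction on $j$.

Step 4: \emph{We have $\KGdim\C\ge w$.} Assume $w>0$ and write
$M(f)=(\Coker f)^\vee$. For $j=w,\dots,1$ we construct a monotone presentation
$f_j$ with $j$ strands, such that $\K_{w-j-1}$ annihilates $M(f)$ for every
variant $f$ of $f_j$. The cokernel of $f_j$ may have infinite length. For $j=w$
we use Proposition~\ref{pr:strands}.

Suppose that $f_j$ is given. Let $f=g+p_1+\dots+p_j$ be a variant and let
$F\in\K_{w-j}$. Prolonging $p_j$ gives infinitely many pairwise non-isomorphic
indecomposable pure-injective objects, all annihilated by $\K_{w-j-1}$. By
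Lemma~\ref{le:isolate}, the functor $F$ vanishes on almost all of them. In view
of \eqref{eq:soc} we conclude that
\begin{equation}\label{eq:limit}
\K_{w-j}\ \text{ annihilates }\ M(f-p_j).
\end{equation}

Let $j>1$. The marked presentation $U(f_j-p_j)$ arises from $U(f_j)$ by
forgetting the two ends of $p_j$. This does not affect the pieces that link $p_c$
and $p_{c+1}$ for $c<j-1$. So all remaining strands lie in one component of the
graph of $f_j-p_j$. Therefore
\[f_j-p_j\cong f_{j-1}\oplus f'',\]
where $f_{j-1}$ is monotone with strands $p_1,\dots,p_{j-1}$, and $f''$ has no
strands. By Lemma~\ref{le:stretch} this isomorphism persists for all variants.
Thus \eqref{eq:limit} shows that $f_{j-1}$ has the required property.

Finally, for $j=1$ the object $M(f_1-p_1)$ is non-zero and is annihilated by
$\K_{w-1}$. So $\K_{w-1}$ does not contain $\Hom(S,-)$, where $S$ is a simple
subobject of it. Hence $\K_{w-1}\neq\F$.
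\end{proof}

Statement (2) is self-dual. So $\KGdim\C=\KGdim\C^\op$ for every discrete
category $\C$.

\begin{exm}
Take the quiver with vertices $1,\dots,m$, a loop $\alpha_i$ at each vertex, and
arrows $\beta_i\colon i\to i+1$. Let all paths of length two be zero, except for
the $\alpha_i^2$. The nilpotent representations are modules over string algebras,
so they are classified in \cite{BR1987}. An indecomposable is given by an
interval of vertices and one Jordan block for each $\alpha_i$ in it, with
$\beta_i$ sending a generator of one block to the socle of the next. Thus
$\nu(d)$ grows like $d^m$, and the dimension is $m$.

Now add a vertex $m+1$, an arrow $\beta_m$ and a loop $\gamma$ at $m+1$, with
$\gamma\beta_m$ as the only new non-zero path of length two. There are still no
bands, but a string can turn round once, at $\gamma$. The dimension becomes $2m$,
so the bound in Theorem~\ref{th:main} is sharp.
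\end{exm}

\begin{rem}
For finite dimensional algebras, the Krull--Gabriel dimension is known to be $2$
in the tame hereditary case \cite{Ge1985}. For domestic string algebras, Laking,
Prest and Puninski \cite{LPP2018} computed it from a longest path in Schr\"oer's
bridge quiver. Bobi\'nski and Krause \cite{BK2015} treated discrete derived
categories. Discrete length categories also appear as comodules over coalgebras
of discrete type, and \cite{ISSZ} studies pointed Hopf algebras of this kind.
Prest conjectured that a finite dimensional algebra has finite Krull--Gabriel
dimension exactly when it is domestic; see \cite{Pr2009}. Theorem~\ref{th:main}
settles the finiteness for length categories without continuous families. It says
nothing about representation-infinite algebras of finite dimension.
\end{rem}

\section{Length categories close to finite type}

In this section $\C$ is not assumed to be discrete.

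\subsection*{Dimension one}

A finite dimensional algebra has Krull--Gabriel dimension zero if and only if it
is representation-finite \cite{Au1974}, and the value one does not occur
\cite{He1997b,Kr1998}. For length categories it does occur, and it has the
following meaning.

\begin{thm}\label{th:one}
The following are equivalent:
\begin{enumerate}
\item $\KGdim\C\le1$.
\item The number of isoclasses of indecomposable objects of length $d$ is bounded
independently of $d$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2): Restriction $\F\to\Fp(\C_h,\Ab)$ is exact and essentially
surjective. Every subobject of a restricted functor is generated by finitely many
elements, so it is the restriction of a subobject. Hence
$\KGdim\C_h\le\KGdim\C\le1$. By the results just quoted, each $\C_h$ is
representation-finite. So $\C$ is discrete, and $w\le1$ by
Theorem~\ref{th:main}. Now use Proposition~\ref{pr:families} and
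\eqref{eq:length}.

(2) $\Rightarrow$ (1): The category is discrete and $\nu(d)$ grows at most
linearly. Apply Theorem~\ref{th:main}.
\end{proof}

For instance, the discrete category in \cite[Example~4.13]{KV2018} has dimension
one, as does every tube.

\subsection*{Large objects}

Discreteness can also be read off from the objects of infinite length.

\begin{cor}\label{co:pure}
The category $\C$ is discrete if and only if every indecomposable pure-injective
object in $\A$ has a socle of finite length. In that case these objects are the
indecomposable summands of the $M_x$ with $x\in\Omega$, and there are countably
many of them.
\end{cor}
\begin{proof}
Let $\C$ be discrete and let $M$ be indecomposable and pure-injective. Choose $j$
minimal such that $\Se_j$ does not annihilate $M$. By Lemma~\ref{le:filtration}
there is a simple object $F$ in $\Se_j/\Se_{j-1}$ with $F(M)\neq0$. Also
$F(M_x)\neq0$ for some $x$ of rank $j$. The object $M_x$ is annihilated by
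$\Se_{j-1}$. It is a finite direct sum of indecomposables, since its socle has
finite length. By Lemma~\ref{le:isolate}, one of them is isomorphic to $M$.

If $\C$ is not discrete, then some $A/R^h$ is representation-infinite. It
therefore has an indecomposable pure-injective right module of infinite length
\cite{Au1976,Pr2009}. This module is pure-injective in $\A$, because factoring out
$R^h$ preserves pure monomorphisms. Its socle has infinite length.
\end{proof}

\subsection*{Finite type}

A functor in $\F$ is \emph{effaceable} if it is the cokernel of $\Hom(\alpha,-)$
for a monomorphism $\alpha$ in $\C$. Krause and Vossieck
\cite[Theorem~4.10]{KV2018} proved that the first three conditions below are
equivalent, and they observed that the first one is self-dual
\cite[Remark~3.10]{KV2018}. We determine the categories that satisfy them.

\begin{thm}\label{th:finite}
The following are equivalent:
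\begin{enumerate}
\item All effaceable functors in $\F$ have finite length.
\item The relations of the Grothendieck group of $\C$ are generated by the split
and the almost split sequences.
\item The category $\C$ has almost split sequences, and each indecomposable
object of $\A$ is injective or of finite length.
\item The category $\C$ is a finite product of tubes and of module categories of
representation-finite algebras.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (4) implies (1), by \cite{Au1974} and \cite[Corollary~5.4]{KV2018}.
Assume (1), and hence (3). Then $\C$ is discrete by Corollary~\ref{co:pure}, so
Proposition~\ref{pr:algebra} applies.

Let $i$ be an infinite vertex. The indecomposable injective object
$E=(Ae_i)^\vee$ has infinite length. Its non-zero proper subobjects are
indecomposable and not injective, so they have finite length. Thus $E/\soc E$ has
infinite length, while all its proper subobjects have finite length. It is
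therefore indecomposable, and injective by (3). This means that $Re_i\cong Ae_j$
for some infinite vertex $j$. So exactly one arrow in the quiver of $A$ starts at
$i$, and it ends at an infinite vertex. By self-duality, exactly one arrow ends
at $i$, and it starts at an infinite vertex.

It follows that the infinite vertices form connected components of the quiver,
and that these components are oriented cycles. The corresponding blocks of $A$
are infinite dimensional, so they have no relations. The remaining blocks are
finite dimensional, and they are representation-finite because $\C$ is discrete.
\end{proof}

\end{document}
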